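\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{theorem}[thm]{Theorem}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\Skh}{\widehat{Sk}}
\newcommand{\Sol}{\mathrm{Sol}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[Solving the quantum mirror equations]{Solving the quantum mirror equations of cubic planar graph Legendrians}
\author{Claude}
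\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the skein-valued operator equations which Scharitzer and Shende found for fillings of cubic planar graph Legendrians. For every handlebody filling in $\C^3$, the curve count is the unique normalized solution, and is an explicit product of skein dilogarithms. We determine exactly which handlebodies occur. Under a homological condition, the same product is the $U(N)$ partition function of a filling of arbitrary topology, for every $N$.
\end{abstract}

\maketitle

\section{Introduction}

A quantum mirror is a system of operators annihilating the all genus partition function of the A-model. Once such a system is known, one wants to know whether it determines the partition function, and what the solution is. For a Lagrangian $L$ in a Calabi-Yau 3-fold $X$, the partition function we have in mind is the count $\Psi$ of Ekholm and Shende, which records each holomorphic curve by the class of its boundary in the HOMFLYPT skein of $L$ \cite{SOB}. For the Harvey-Lawson brane, both questions were answered in \cite{unknot}. There is one solution, now called the skein dilogarithm $\E$.

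Treumann and Zaslow attach to each cubic graph $\Gamma\subset S^2$ a Legendrian surface $\Lambda_\Gamma\subset S^5$, which is a double cover of the sphere branched at the vertices \cite{TZ}. The tetrahedron gives the boundary of the Harvey-Lawson brane. Scharitzer and Shende found an operator $A_F$ for each face $F$ of $\Gamma$, and proved that $A_F\Psi=0$ for any filling of $\Lambda_\Gamma$ \cite{SS}. They left these equations unsolved.

Solutions are known for fillings which come with a suitable presentation. In the $U(1)$ skein, Schrader, Shen, and Zaslow solve the equations whenever the filling is reached from that of a `necklace' graph by an `admissible' sequence of flips \cite{SSZ}. Hu, Schrader, and Zaslow lift this to the full skein, and prove uniqueness for the same class \cite{HSZ}. Scharitzer and Shende do so by geometric methods, and obtain uniqueness for a somewhat larger class of sequences \cite{SS2}. In all these works the sequence of flips is part of the hypothesis.

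\vspace{2mm}

Here we start from an arbitrary filling, and extract the combinatorics from the equations. The answer is a recursion on the graph. The areas of curves single out an edge $e$, lying on a face with vertices $v_1,\dots,v_n$ and joining $v_n$ to $v_1$. Let $\ell_k\subset\Lambda_\Gamma$ be the lift of the diagonal from $v_1$ to $v_k$. Then
$$\Psi_\Gamma=\E(\ell_2)\,\E(\ell_3)\cdots\E(\ell_{n-1})\,\Psi_{\Gamma\setminus e},$$
where $\Psi_{\Gamma\setminus e}$ solves the equations of the graph with $e$ deleted, and behaves as if the lift of $e$ bounded a disk. Repeating this until two vertices remain gives an explicit operator $U$, and a handlebody $H$ in which the lifts of the deleted edges bound disks. For fillings in $\C^3$, our results (Theorem \ref{main} and Corollary \ref{classification}) are as follows.
\begin{itemize}
\item If $L$ is a handlebody, then $L=H$ and $\Psi=U\cdot\emptyset$, where $\emptyset$ is the empty link. Up to scalar, there is no other solution.
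\item Every handlebody obtained by deleting edges in this way is realized by a filling. So the handlebody fillings of $\Lambda_\Gamma$ are classified topologically by an explicit finite list.
\item For $L$ of any topology, $\Psi=U\cdot\emptyset$ holds in the $U(N)$ skein for all $N$, provided $\emptyset$ is nonzero in the $U(1)$ skein. The proviso is homological, and is automatic if $H_2(L,\Q)=0$.
\end{itemize}

The edge $e$ is found by counting. The operator $A_F$ has one term for each corner of $F$. As usual in tropical geometry, a nonzero solution forces the least degree among these terms to be attained at least twice. It cannot be attained three times, because the curves which become null-homologous in $L$ have zero mutual intersections. There are more of these minimal corners than there are vertices, so two of them share a vertex, and $e$ is the edge between them.

We do not settle everything. When $L$ is not a handlebody, our result in the full HOMFLYPT skein is that $\Psi=U\Phi$, where $\Phi$ obeys the relations it would obey if $L$ were $H$. We do not identify $\Phi$ further; see Remark \ref{open}.

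\section{The face relations, formulated with spokes}\label{sec: setup}

Let $\Gamma$ be a connected cubic graph on the oriented sphere, with $2g+2$ vertices and hence $g+3$ faces. Loops, multiple edges, and bridges are allowed. We write $\pi:\Lambda=\Lambda_\Gamma\to S^2$ for the branched double cover, and pull back the orientation. Over each face $F$ lie two sheets $F^\pm$, and the signs alternate around each branch point. An edge $e$ with distinct ends lifts to a simple closed curve $\tilde e$, which we orient so that each of its two halves has a positive sheet on its left. Each face has a \emph{center} $r_F$, below its Reeb chord, and next to it a \emph{framing point} $p_F$. Their lifts are $r_F^\pm$ and $p_F^\pm$.

By a \emph{filling} we mean a pair $(X,L)$ with brane data, as in \cite[Thm.~7.1]{SS}. Thus $X$ is a Calabi-Yau filling of $S^5$, and $L$ is a Maslov zero Lagrangian asymptotic to $\Lambda$. We truncate $L$ to a compact 3-manifold, oriented so as to induce the orientation of $\partial L=\Lambda$. The brane data determine a 1-chain $\fl\subset L$, the framing line, with boundary $\sum_F(p_F^+-p_F^-)$.

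The skein is spanned by framed oriented links in $L$. A positive crossing minus a negative crossing is $z$ times the smoothing, a positive kink is $a$, and the unknot is $u$, where $uz=a-a^{-1}$. Passing through $\fl$ multiplies a link by $\kappa^{\pm1}$, where $\kappa=-a$ if the spin structure is twisted and $\kappa=a$ if it is not. We also use skeins in which one strand ends at two given points of $\Lambda$.

A diagram on $\Lambda$, framed by the outward normal, acts by gluing on a collar. In a product, the left factor lies outside. The spin structure on $L$ differs along the boundary from that of \cite[Lem.~6.5]{SS} by a class in $H^1(\Lambda\setminus\{p_F^\pm\},\Z/2)$. We fix a cocycle in this class, and let every diagram act with the sign which the cocycle assigns to it. In all cases, we then have the rule\footnote{This is the rule of \cite[Sec.~2]{SS}. Its direction is forced by our orientation convention: the theta graph has an exact filling, so its face relation must hold with $\Psi=\emptyset$. Reversing the orientation of $L$ replaces $(a,z)$ by $(a^{-1},-z)$, which is why we have $a$ below where \cite{SS} has $a^{-1}$.}
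\begin{equation}\label{rule}
\text{a counterclockwise turn around $p_F^{\pm}$ multiplies a strand by $(-a)^{\pm1}$.}
\end{equation}

Curves in a fixed class may have unbounded genus, so we complete in $z$. Let $R=\Q(u)[[z]]$ and $K=R[z^{-1}]$. Let $a,q^{1/2}\in1+zR$ be the solutions of $a-a^{-1}=uz$ and $q^{1/2}-q^{-1/2}=z$, and put $\{n\}=q^{n/2}-q^{-n/2}$. We define $Sk(L)$ by forming the skein over $R$, completing $z$-adically in each homology class, and inverting $z$. The \emph{$U(N)$ skein} is defined in the same way, with $R=\Q[[z]]$, $a=q^{N/2}$, and $u=\{N\}/\{1\}$, imposing also the local relations which hold among representations of $U_q(\mathfrak{gl}_N)$. For $N=1$ this is the linking skein. Sections \ref{sec: setup} through \ref{sec: deleting} apply to any of these skeins. All that they use about $K$ is that $u$, the $\{n\}$, and the positive integers are invertible.

We grade by $G=H_2(X,L)/\text{torsion}$. When $X$ is exact, the area of a curve depends only on its boundary, and we take instead $G=H_1(L)/\text{torsion}$. In either case there is a homomorphism
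$$\deg:H_1(\Lambda)=H_2(S^5,\Lambda)\to G.$$
Its kernel dies in $H_1(L,\Q)$, and so is \emph{isotropic} for the intersection pairing. Order $G$ by area, breaking ties lexicographically in some basis. This makes $G$ a totally ordered group.

Let $\Skh(L)$ consist of the sums $\sum_{d\in G}Q^d\Phi_d$ with well-ordered support, where $\Phi_d\in Sk(L)$ has the homology class prescribed by $d$, modulo torsion. Skeins with endpoints are graded likewise, after choosing a reference path. Power series in a curve of positive degree act on these modules. The curve count is an element
$$\Psi=\emptyset+(\text{terms of positive area})\in\Skh(L).$$

A \emph{spoke} of $F$ is an embedded path in $F$ from the center to a corner. Its preimage is an arc from $r_F^+$ through a branch point to $r_F^-$, which we denote by the same letter. We ask that spokes leave $r_F$ in a fixed direction, and avoid a fixed short segment from $r_F$ to $p_F$. Two spokes to the same corner differ by isotopy and by full twists around this segment. A counterclockwise twist adds, at each end of the arc, a negative kink and a turn around a framing point. So it multiplies the arc by $(a^{-1}\cdot(-a))^2=1$. Each corner therefore defines an operator, and we set
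$$A_F=\sum_{\text{corners of }F}(\text{the spoke to that corner}).$$

\begin{theorem}[{\cite[Thm.~7.1]{SS}}]\label{source}
For every filling and every face $F$, one has $A_F\Psi=0$.
\end{theorem}

Suppose $F$ has distinct vertices $v_1,\dots,v_n$ in counterclockwise order, with spokes $\gamma_1,\dots,\gamma_n$. Let $\ell_k$ be the lift of the path from $v_1$ to $v_k$ which runs counterclockwise just inside $\partial F$. We orient it from $v_1$ to $v_k$ on $F^+$, so its class is $\gamma_k-\gamma_1$. Closing up by a path back along $\gamma_1$ turns $A_F$ into $a\bigcirc+\ell_2+\dots+\ell_n$, and the theorem is stated in \cite{SS} in this closed form. The version with endpoints is what is proved there (see Lemma 3.4 with its footnote, and Proposition 5.2), and is also the version used in \cite{SS2}. We need nothing else about holomorphic curves.

\section{Dilogarithms, disks, and bigons}

Let $c\subset\Lambda$ be an oriented simple closed curve, and $\gamma$ an embedded arc crossing it once, with intersection number $\gamma\cdot c=\pm1$. We write $\gamma*c^n$ for the embedded arc which follows $\gamma$, but makes a detour $n$ times along $c$. Let $P_n(c)$ be the $n$-th power sum element of the skein of the annulus, placed along $c$. It is a combination of closed $n$-braids \cite{Morton-power}. Morton \cite{Morton} proved that
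\begin{equation}\label{morton}
\gamma\,P_n(c)-P_n(c)\,\gamma=(\gamma\cdot c)\,\{n\}\;\gamma*c^n .
\end{equation}
For $\deg c>0$, we have the invertible operator
$$\E(c)=\exp\sum_{n\ge1}\frac{(-1)^n}{n\{n\}}P_n(c).$$
Up to normalization, this is the skein dilogarithm of \cite{unknot,HSZ,SS2}. The next two lemmas are the compatibility of the face relations with flips, due to \cite{HSZ,SS2}. We give the proofs because we need to follow individual spokes, and to allow bridges.

\begin{lemma}\label{dilog}
If $\gamma\cdot c=1$, then $(\gamma+\gamma*c)\,\E(c)=\E(c)\,\gamma$. If $\gamma\cdot c=-1$, then $\gamma\,\E(c)=\E(c)\,(\gamma+\gamma*c)$.
\end{lemma}
\begin{proof}
Consider three operators on the skein of the annulus with one strand passing through it: placing $\log\E(c)$ inside, placing it outside, and making a detour along $c$. They commute. By \eqref{morton}, the first minus the second is $-(\gamma\cdot c)\log(1+c)$, where $c$ stands for the third. Exponentiating gives $\gamma\,\E(c)=\E(c)\,\gamma*(1+c)^{-\gamma\cdot c}$.
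\end{proof}

Draw an edge $e$ horizontally, from $x$ on the left to $y\neq x$ on the right. Six spokes end on it: $\alpha_x,\alpha_y$ from above, $\beta_x,\beta_y$ from below, $\lambda_x$ from the left, and $\rho_y$ from the right. Let $\lambda_y$ be the path which follows $\lambda_x$, passes below $x$, and ends at $y$. Let $\rho_x$ follow $\rho_y$, pass above $y$, and end at $x$. Replacing $\alpha_y,\beta_x$ by $\lambda_y,\rho_x$ gives the spokes of the flipped graph $\Gamma'$, drawn with the same vertices and centers. (This move is familiar from spectral networks \cite{GMN}.)

\begin{lemma}\label{flip}
If $\deg\tilde e>0$, then $A_F^{\Gamma}\,\E(\tilde e)=\E(\tilde e)\,A_F^{\Gamma'}$ for every face $F$.
\end{lemma}
\begin{proof}
The spokes $\alpha_x,\beta_y$ cross $\tilde e$ positively, and $\lambda_x,\rho_y$ cross it negatively. The clockwise half twist exchanging $x$ and $y$ carries $\alpha_x,\beta_y$ to $\alpha_y,\beta_x$. Its inverse carries $\lambda_x,\rho_y$ to $\lambda_y,\rho_x$. The half twist lifts to the Dehn twist sending a class $\gamma$ to $\gamma+(\gamma\cdot\tilde e)\,\tilde e$. Therefore
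$$\alpha_y=\alpha_x*\tilde e,\qquad\beta_x=\beta_y*\tilde e,\qquad\lambda_y=\lambda_x*\tilde e,\qquad\rho_x=\rho_y*\tilde e.$$
Apply Lemma \ref{dilog} to these four pairs. All other spokes miss $\tilde e$, and so commute with $\E(\tilde e)$. It does not matter whether the four faces around $e$ are distinct.
\end{proof}

\begin{definition}
We say $\Phi$ satisfies the \emph{disk relation} along $c$ if $(\delta+\delta*c)\,\Phi=0$, where $\delta$ is a short arc with $\delta\cdot c=1$.
\end{definition}

This condition is preserved by $\E(c')^{\pm1}$ whenever $c'$ is disjoint from $c$. The name is explained by (2) below.

\begin{lemma}\label{disk}
Let $\gamma$ be an embedded arc crossing $c$ once, positively. Let $\epsilon$ be an embedded arc disjoint from $c$, and let $\epsilon'$ be its oriented band sum with a parallel copy of $c$, along a band which misses $c$. Each of the following is equivalent to the disk relation along $c$:
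\begin{enumerate}
\item $(\gamma+\gamma*c)\,\Phi=0$;
\item $\epsilon'\,\Phi=-a\,\epsilon\,\Phi$.
\end{enumerate}
\end{lemma}
\begin{proof}
Dragging an endpoint along a path in $\Lambda$ is an isomorphism of skeins. Dragging the ends of $\delta$ along $\gamma$ gives (1). Now instead drag one end of $\delta$ back across $c$, alongside $\delta$. Then $\delta$ becomes a trivial arc, and $\delta*c$ becomes its band sum with $c$, with one negative kink. This holds for either end, so the trivial arc may be put on either side of $c$. Dragging its ends along the band and then along $\epsilon$, we obtain $(\epsilon+a^{-1}\epsilon')\,\Phi=0$.
\end{proof}

Let $e$ be an edge of a face $F$, with distinct ends. The \emph{hole} of $(e,F)$ is a small disk $O$ around the triangle bounded by $e$ and the two spokes of $F$ which end on it. It contains the ends of $e$, together with $r_F$ and $p_F$. Its preimage is an annulus with core $\tilde e$.

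\begin{lemma}\label{bigon}
\begin{enumerate}
\item Suppose $\Phi$ satisfies the disk relation along $\tilde e$. Then the action on $\Phi$ of an arc outside $\pi^{-1}(O)$ is unchanged by sliding the arc across either boundary circle of $\pi^{-1}(O)$, as though that circle bounded a disk.
\item Suppose $F$ is a bigon. Then $A_F\Phi=0$ if and only if $\Phi$ satisfies the disk relation along $\tilde e$. In this case, the six spokes ending at the vertices of $F$ cancel in pairs when the face operators are applied to $\Phi$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The slide, or its inverse, is a band sum with the boundary circle oriented parallel to $\tilde e$. The point $p_F^+$ lies between $\tilde e$ and the circle on its left, and $p_F^-$ lies between $\tilde e$ and the circle on its right. By \eqref{rule}, a band sum with either circle is $(-a)^{-1}$ times a band sum with $\tilde e$. Now use Lemma \ref{disk}(2).

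(2) Let $e'$ be the other edge of $F$. As in the proof of Lemma \ref{flip}, the operator $A_F$ has the form $\gamma+\gamma*\tilde e$, and also the form $\gamma'+\gamma'*\tilde e'$. So $A_F\Phi=0$ is equivalent to the disk relation along either curve. The two spokes reaching $e$ from its other side form a pair of the first kind, and those reaching $e'$ form a pair of the second kind. They annihilate $\Phi$ by Lemma \ref{disk}(1).
\end{proof}

\section{Deleting edges}\label{sec: deleting}

Suppose $\Gamma$ has more than two vertices. Let $F$ be a face which is not adjacent to itself, let $e$ be an edge of $F$ with distinct ends, and let $F'$ be the face across $e$. We write $\Gamma\setminus e$ for the cubic graph obtained by erasing $e$ and smoothing its ends. The merged face keeps the center and framing point of $F'$. Push $\Gamma\setminus e$ off the hole $O$ of $(e,F)$. Then $\Lambda_{\Gamma\setminus e}$ is obtained from $\Lambda_\Gamma$ by replacing the annulus $\pi^{-1}(O)$ with two disks.

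We iterate this, always drawing graphs, curves, and new holes in the complement of the old holes. In this way, curves and spokes belonging to the smaller graphs are drawn on $\Lambda$.

\begin{definition}\label{reduction}
A \emph{reduction} of $\Gamma$ is a sequence of such steps $(e_i,F_i)$, with $\Gamma_0=\Gamma$ and $\Gamma_i=\Gamma_{i-1}\setminus e_i$, ending at the theta graph $\Gamma_g$. Number the vertices of $F_i$ counterclockwise so that $e_i$ joins $v_n$ to $v_1$, and put
$$m_i=\tilde e_i,\qquad U_i=\E(\ell_2)\,\E(\ell_3)\cdots\E(\ell_{n-1}),\qquad U=U_1U_2\cdots U_g.$$
Here $n$ and the $\ell_k$ are those of the face $F_i$ of $\Gamma_{i-1}$, and $U_i=1$ if $n=2$. The $i$-th step is \emph{positive} if $\deg m_i=0$ and $\deg\ell_k>0$ for $2\le k\le n-1$. The reduction is positive if all its steps are, and we use $U$ only in this case.
\end{definition}

The curves $m_1,\dots,m_g$ are disjoint, and compressing $\Lambda$ along them gives a sphere. So there is a handlebody $H$ with boundary $\Lambda$ in which they bound disks. A different way of avoiding the holes changes the $m_i$ by handle slides, so $H$ depends only on $e_1,\dots,e_g$.

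Suppose $i$ positive steps have been made. Since $m_1,\dots,m_i$ have degree zero, $\deg$ descends to $H_1(\Lambda_{\Gamma_i})$, and its kernel there is again isotropic. Let $M_i\subset\Skh(L)$ be the space of vectors satisfying the disk relations along $m_1,\dots,m_i$. By Lemma \ref{bigon}(1), the action on $M_i$ of a spoke of $\Gamma_i$ does not depend on how the spoke avoids the holes. So the face operators of $\Gamma_i$ are defined on $M_i$, and we write $\Sol_i\subset M_i$ for their common kernel. Our task is to find $\Sol_0$.

Note that Lemmas \ref{flip} and \ref{bigon} apply to $\Gamma_i$, acting on $M_i$. Indeed, we may move the spokes so that no hole lies in the region where the argument takes place, and the dilogarithms of curves which miss the holes preserve $M_i$.

\begin{proposition}\label{step}
If the first $i$ steps are positive, then $\Sol_{i-1}=U_i\cdot\Sol_i$.
\end{proposition}
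\begin{proof}
Write $(e,F)=(e_i,F_i)$, and let $F'$ be the face across $e$. Flip the edge from $x=v_1$ to $y=v_2$, whose lift is $\ell_2$. In the notation of Lemma \ref{flip}, the face above is $F$ and the face to the left is $F'$. The effect at $v_2$ is that the spoke from $r_F$ is replaced by one from $r_{F'}$, while the other two spokes there are kept. The spokes of $F$ and $F'$ to $v_1$ are also kept, and nothing changes at the other vertices.

Now $F$ has corners $v_1,v_3,\dots,v_n$, and its edge from $v_1$ to $v_3$ lifts to $\ell_3$. Flip this edge, and continue. After flipping along $\ell_2,\dots,\ell_{n-1}$, we reach a graph $\Gamma^\circ$ in which $F$ is a bigon with vertices $v_1,v_n$ and edge $e$. Lemma \ref{flip} shows that, on $M_{i-1}$,
$$A^{\Gamma_{i-1}}\,U_i=U_i\,A^{\Gamma^\circ}$$
for each face operator $A$. Since $U_i$ is an automorphism of $M_{i-1}$, it remains to identify the common kernel of the face operators of $\Gamma^\circ$.

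By Lemma \ref{bigon}(2), this kernel consists of the vectors in $M_i$ which are annihilated by the operators left after dropping all spokes to $v_1$ and $v_n$. The spokes which are left are those of $\Gamma_{i-1}$ to the other vertices, with one change. For $2\le k\le n-1$, the spoke from $r_F$ to $v_k$ has been replaced by one which starts at $r_{F'}$, passes by $v_1$, and then runs inside $F$ to $v_k$. Up to isotopy across the hole of $(e,F)$, these are exactly the spokes of $\Gamma_i$. So the kernel is $\Sol_i$.
\end{proof}

\begin{lemma}\label{pigeonhole}
Suppose $i$ positive steps have been made, and $\Sol_i\ne0$. Then either $\Gamma_i$ is the theta graph, or a further positive step is possible.
\end{lemma}
\begin{proof}
The difference of two spokes of a face is a cycle, so it has a degree. Call a corner \emph{minimal} if its spoke has the least degree among the spokes of its face.

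\emph{Every face has at least two minimal corners.} Let $\Phi_0$ be the lowest nonzero term of an element of $\Sol_i$. If a face had only one minimal spoke $\gamma$, the lowest term of its equation would read $\gamma\Phi_0=0$. Dragging one end back along $\gamma$ and closing up, we would get $u\Phi_0=0$, a contradiction. In particular $\Gamma_i$ has no loop, since a loop bounds a face with one corner. If $\Gamma_i$ has two vertices, it is therefore the theta graph. Assume from now on that it has more.

\emph{A face which is not adjacent to itself has at most two minimal corners.} The corners of such a face lie at distinct vertices. Suppose those at $v,v',v''$ are minimal. Join $v$ to $v'$ and to $v''$ by paths in the face which meet only at $v$. Their lifts are closed curves of degree zero which cross exactly once. This contradicts isotropy.

\emph{Two faces, neither adjacent to itself, have minimal corners at a common vertex.} A face is adjacent to itself only along a bridge. If there are no bridges and $\Gamma_i$ has $k$ vertices, then there are $k/2+2$ faces, hence $k+4$ minimal corners, and two of these share a vertex. Otherwise, choose a bridge one of whose sides contains no further bridge. If this side has $k$ vertices, it has $(3k-1)/2$ edges, and so encloses $(k+1)/2$ faces of $\Gamma_i$, none adjacent to itself. They have $k+1$ minimal corners at $k$ vertices, and again two share a vertex.

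Let $x$ be the common vertex, $F$ and $F'$ the two faces, and $e$ the edge at $x$ which separates them. Let $y$ be the other end of $e$. The spoke to $y$ minus the spoke to $x$ has class $\tilde e$ for one of the two faces, and $-\tilde e$ for the other. Both differences have nonnegative degree, so $\deg\tilde e=0$. Thus $x$ and $y$ are the two minimal corners of $F$, and all its other spokes have strictly larger degree. This says that $(e,F)$ is a positive step. So is $(e,F')$.
\end{proof}

\begin{theorem}\label{solution}
If the equations $A_F\Phi=0$ have a nonzero common solution in $\Skh(L)$, then $\Gamma$ has a positive reduction. For any positive reduction, the space of solutions is $U\cdot M_g$.
\end{theorem}
\begin{proof}
The first claim follows by applying Lemma \ref{pigeonhole} and Proposition \ref{step} alternately. For the second, we must check that $\Sol_g=M_g$. The faces of the theta graph are bigons, so its face relations are the disk relations along the lifts of its edges. Each such lift bounds, on its left, a disk in the sphere $\Lambda_{\Gamma_g}$ containing two positive framing points and one negative one. By \eqref{rule} and Lemma \ref{bigon}(1), sliding across this disk multiplies the action of an arc on $M_g$ by $-a$. This is condition (2) of Lemma \ref{disk}.
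\end{proof}

\section{What the disk relations imply}

In this section, $m_1,\dots,m_g$ are disjoint simple closed curves on $\Lambda$ with connected complement. We treat handlebodies in the full skein, and then general $L$ in the $U(N)$ skein.

For a group $\Pi$, let $\mathcal P(\Pi)$ be the polynomial ring over $\Q(u)$ whose variables $[w]$ are the nontrivial conjugacy classes. Przytycki proved that the HOMFLYPT skein of a handlebody is free over $\Z[a^{\pm1},z^{\pm1}]$, with a basis containing one link for each monomial in the nontrivial conjugacy classes of the fundamental group $\Pi$ \cite{Prz}. He reduces a link to this basis by crossing changes, smoothings, and removal of unknots, so the coefficients lie in $\Z[a^{\pm1},z,u]$. Hence the skein over $R$ is free on the same basis. Its completion has no $z$-torsion, and its reduction modulo $z$ is $\mathcal P(\Pi)$.

\begin{proposition}\label{handlebody}
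Let $L$ be a handlebody, and suppose $0\ne\Phi\in Sk(L)$ satisfies the disk relations along $m_1,\dots,m_g$. Then each $m_i$ bounds a disk in $L$, and $\Phi\in K\cdot\emptyset$.
\end{proposition}
\begin{proof}
Embed $L$ in $S^3$, and close up $\fl$ outside $L$. Rescaling each link by $\kappa$ to the power of its linking number with $\fl$ removes the framing line from the skein. The only price is that each boundary diagram acts with an extra factor $\pm a^k$.

Put $\Pi=\pi_1(L)$. After multiplying by a power of $z$, we may assume that $\Phi$ is defined over $R$ and has nonzero reduction $f\in\mathcal P(\Pi)$. Fix $i$, and take a short arc $\epsilon$ next to $m_i$, with band sum $\epsilon'$. Attach a 1-handle to $L$ at the ends of $\epsilon$, and close up the strand through it. We get a handlebody with fundamental group $\Pi*\langle t\rangle$, where $t$ is the class of the closure of $\epsilon$. In its skein, Lemma \ref{disk}(2) reads
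\begin{equation}\label{closed}
(\epsilon-\theta\,\epsilon')\,\Phi=0,\qquad\theta=\pm a^k.
\end{equation}
Modulo $z$ this says $([t]\mp[tm_i])f=0$ in the domain $\mathcal P(\Pi*\langle t\rangle)$. So $\theta=a^k$, and $tm_i$ is conjugate to $t$. The latter forces $m_i=1$ in $\Pi$. By Dehn's lemma the $m_i$ bound disks $D_i$, which we may take disjoint. They cut $L$ into a ball, and so determine free generators $b_1,\dots,b_g$ of $\Pi$. We orient $b_i$ to enter $D_i$ from the side of $\epsilon$.

Next we look at \eqref{closed} to first order in $z$. Move $\epsilon'$ to $\epsilon$ across $D_i$, absorbing any change of framing into $\theta$. Each time the arc passes a strand of the link, the skein relation contributes $\pm z$ times the smoothing. Modulo $z$, the sum of these smoothings is computed by a cyclic derivative. This is the derivation $\partial_i:\mathcal P(\Pi)\to\mathcal P(\Pi*\langle t\rangle)$ given on a cyclically reduced word $w$ by
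$$\partial_i[w]=\sum[tw']-\sum[tw''].$$
The first sum has one term for each occurrence of $b_i$ in $w$, namely the rotation $w'$ which begins with that letter. The second has one term for each occurrence of $b_i^{-1}$, namely the rotation $w''$ which ends with it. We have $1-a^k\equiv-kuz/2$ modulo $z^2$. As there is no $z$-torsion, we may divide \eqref{closed} by $z$, and find
$$\tfrac{ku}{2}\,[t]\,f=\pm\sum_{[w]}\frac{\partial f}{\partial[w]}\;\partial_i[w].$$

The classes $[th]$, for $h\in\Pi$, are distinct variables, and none belongs to $\mathcal P(\Pi)$. The variable $[t]$ does not occur on the right, so $k=0$. Thus $\epsilon'\cdot\emptyset$ and $\epsilon\cdot\emptyset$ appear in \eqref{closed} with equal weights, which means that $\emptyset$ satisfies the disk relation.

The words $w',w''$ are conjugate to $w$, so the $\partial_i[w]$ for different $[w]$ involve disjoint sets of variables. Moreover no $w'$ equals a $w''$, since a cyclically reduced word cannot begin with $b_i$ and end with $b_i^{-1}$. So $\partial_i[w]\neq0$ whenever $w$ contains $b_i^{\pm1}$, and $\partial f/\partial[w]=0$ for all such $w$. As this holds for every $i$, the polynomial $f$ is a constant.

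Now $\Phi-f\cdot\emptyset$ is divisible by $z$, and again satisfies the disk relations. Repeating the argument and passing to the limit gives $\Phi\in R\cdot\emptyset$.
\end{proof}

\begin{proposition}\label{rank}
Let $L$ be arbitrary, and suppose $\fl\cdot S=0$ for every closed oriented surface $S\subset L$.
\begin{enumerate}
\item The empty link is nonzero in the $U(1)$ skein.
\item Suppose it satisfies the disk relations along $m_1,\dots,m_g$ in the $U(1)$ skein. Then, in the $U(N)$ skein, any $\Phi$ satisfying these relations is supported in torsion classes of $H_1(L)$.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) We argue as in \cite{Prz2}. A null-homologous framed link bounds a surface $\Sigma$. Intersecting $\Sigma$ with the framed pushoff of the link and with $\fl$ gives integers $j$ and $k$. By hypothesis, these do not depend on $\Sigma$. The value $q^{j/2}\kappa^{\pm k}$, with the sign in the exponent fixed by the rule for crossing $\fl$, respects the $U(1)$ skein relations. It equals $1$ on $\emptyset$.

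(2) Closing up the disk relation gives $m_i\cdot\emptyset=-a\,\emptyset$ in the $U(1)$ skein. So $m_i$ is null-homologous, and bounds an oriented surface $\Sigma_i\subset L$. In particular the disk relations respect the grading by $H_1(L)$, and we may assume that $\Phi\ne0$ lies in a single class $\nu$.

Let $m_i^{\det}$ be $m_i$ colored by the determinant, that is, by the antisymmetrizer on $N$ strands. Sliding these strands one at a time by Lemma \ref{disk}(2) turns it into a determinant colored unknot, whose value is $1$. Thus
$$m_i^{\det}\,\Phi=(-a)^N\Phi.$$
The determinant is an invertible object of dimension one. So curves of this color may be created, removed, and reconnected within an oriented surface at no cost. Passing such a curve through an ordinary strand costs $q^{\pm1}$, and passing it through $\fl$ costs $\kappa^{\pm N}$. Contracting $m_i^{\det}$ across $\Sigma_i$ along the level sets of a Morse function, we get
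$$m_i^{\det}\,\Phi=(\pm a^{k_i})^N\,q^{\pm\nu\cdot\Sigma_i}\,\Phi,$$
where $k_i$ and the first sign do not depend on $N$ or $\Phi$. The case $N=1$, $\Phi=\emptyset$ shows that $\pm a^{k_i}=-a$. Comparing the two formulas for general $N$ then gives $\nu\cdot\Sigma_i=0$.

In the same way, sweeping a determinant colored unknot over a closed surface $S$ gives $q^{\nu\cdot S}\Phi=\Phi$, so $\nu\cdot S=0$. The kernel of $H_1(\Lambda,\Q)\to H_1(L,\Q)$ has dimension $g$, so it is spanned by the $m_i$. Hence the $\Sigma_i$ and the closed surfaces span $H_2(L,\partial L;\Q)$. By Poincar\'e duality, $\nu$ is torsion.
\end{proof}

The hypothesis on $\fl$ is necessary for (1). Sweeping an unknot over $S$ gives $(\kappa^{\fl\cdot S}-1)\,\emptyset=0$ in the $U(1)$ skein.

\section{Fillings made of round balls}

We now show that every reduction comes from a Lagrangian. Like the fillings of \cite{TZ}, ours are double covers of $\R^3$ branched along a tangle. We build them from copies of a single explicit piece.

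A \emph{double form} on a 3-manifold $B$ is a closed, nowhere vanishing 1-form $\pm\eta$, defined up to sign on the complement of a properly embedded 1-manifold $\tau$. We require that $\eta=d\Re w^{3/2}$ in suitable coordinates $(w,t)\in\C\times\R$ near $\tau=\{w=0\}$. The closure of the graph of $\pm\eta$ is an embedded Lagrangian in $T^*B$, with local coordinates $(w^{1/2},t)$ over $\tau$. It is the double cover of $B$ branched along $\tau$. Its Maslov class vanishes, because any loop can be pushed off $\tau$ into the locus where the Lagrangian is transverse to the fibers.

Let $B$ be a ball. We call a double form \emph{adapted} to $\Gamma\subset\partial B$ if the following hold.
\begin{itemize}
\item The ends of $\tau$ are the vertices of $\Gamma$, and near them $\partial B=\{t=0\}$.
\item Away from the branch points, the only zeros of $\eta|_{\Lambda}$ are nondegenerate maxima at the $r_F^+$ and minima at the $r_F^-$. At the maxima, $\eta$ is positive on the outward normal.
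\item There is a gradient-like vector field $\xi$ for $\eta|_\Lambda$, odd under the deck involution, whose separatrices project to the spokes of $\Gamma$, and whose other flow lines run from minima to maxima.
\end{itemize}

The basic example is the unit ball in $\C\times\R$, with $\eta=d\Re w^{3/2}$. It is adapted to the theta graph. The vertices are the poles, the centers are the points $w^3=1$ on the equator, and the spokes are meridians.

\begin{proposition}\label{realize}
For every reduction of $\Gamma$, there is an embedded Maslov zero Lagrangian in $\C^3$ which is asymptotic to $\Lambda_\Gamma$ and diffeomorphic to $H$ relative to the boundary.
\end{proposition}
\begin{proof}
We first construct, by induction on $g$, an adapted double form on a ball whose branched cover is $H$. For $g=0$ use the round ball. Otherwise, let $B'$ be the ball constructed for $\Gamma\setminus e_1$, and let $r$ be the center of the merged face.

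Near $r$, the level sets of a primitive of $\eta$ are disks. Cut off a small cap along one of them. Do the same at one of the three centers of a new round ball, and glue the two along these disks. For the gluing, use collars in which the primitive is the collar coordinate and $\xi$ is the coordinate vector field. The result is a ball $B$ with a double form. In place of $r$ it has two new centers, and it has two new branch points.

We are free to choose the diffeomorphism of the boundary circles of the two disks. Seen from $B'$, this circle is cut by the spokes of the merged face into intervals, one for each edge of that face. Points of an interval flow to the center across the corresponding edge. Seen from the round ball, the circle is met by two separatrices, and the two complementary arcs flow to the two new centers. Choose the gluing so that these separatrices land in the intervals of the edges on which $e_1$ ends. The separatrices on $\partial B$ are then the spokes of $\Gamma$, and $e_1$ is the meridian of the round ball which separates the two new centers.

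The branched cover of the round ball is a ball, and we have attached it along two disks. So the branched cover of $B$ is a handlebody. The half disk between the meridian $e_1$ and the axis lifts to a disk bounded by $m_1$. The disks found in the same way at earlier stages miss the small cap, and are bounded by $m_2,\dots,m_g$. So the handlebody is $H$.

It remains to add a conical end. No flow line of $\xi$ joins two branch points. So, by the usual construction of a self-indexing function \cite{Smale}, the field $\xi$ is gradient-like for a function $f$ on $\Lambda$ which equals $\Re w^{3/2}$ near the branch points. After averaging, we may take $f$ odd. Its zero set projects to a copy of $\Gamma$, and $|f|$ has one maximum in each face. Thus the graphs of $\pm\varepsilon f$ form the front of $\Lambda_\Gamma$, as in \cite[Sec.~5]{SS}.

Identify $B$ with the unit ball of $\R^3$, with radial coordinate $s$, so that $\eta$ is independent of $s$ near the ends of $\tau$. Extend $\eta$ slightly beyond $B$. Let $\chi$ be the radial map given by a nondecreasing function $\chi(s)$ which equals $s$ on a neighborhood of $B$, and is eventually a constant close to $1$. Let $h(s)$ be a nondecreasing function which vanishes near $B$, equals $\varepsilon s^2$ for large $s$, and has $h'>0$ wherever $\chi'=0$. Put
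$$\eta'=\chi^*\eta+d(h(s)f).$$
We check that this is a double form on $\R^3$. Outside $B$ and near the $r_F^+$, its radial component is $\chi'\eta(\partial_s)+h'f>0$, and the $r_F^-$ are symmetric. Away from the centers and branch points, it is positive on $\xi$. Near $\tau$ it is $d\big((1+h)\Re w^{3/2}\big)$, which has the required form after rescaling $w$.

For large $s$, the form $\eta'$ is the sum of $d(\varepsilon s^2f)$ and a closed form independent of $s$. The graph of the first summand is the cone over $\Lambda_\Gamma$ in $T^*\R^3=\C^3$. The second has length $O(1/s)$, the same rate at which the Harvey-Lawson brane approaches its cone. The graph of $\pm\eta'$ is the desired Lagrangian.
\end{proof}

\section{Skein valued partition functions}

We can now prove the main theorem. Recall that $U$, $H$, and the $m_i$ are attached to a reduction by Definition \ref{reduction} and the paragraph after it.

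\begin{theorem}\label{main}
Let $\Gamma$ be a connected cubic planar graph, let $(X,L)$ be any filling of $(S^5,\Lambda_\Gamma)$, and let $\Psi$ be its skein-valued curve count.
\begin{enumerate}
\item If $\Psi\neq0$ in $\Skh(L)$, then $\Gamma$ has a positive reduction. For any positive reduction, $\Psi=U\Phi$, where $\Phi=\emptyset+\cdots$ satisfies the disk relations along $m_1,\dots,m_g$.

\item Suppose $L$ is a handlebody. Then a positive reduction exists, and for any such reduction, $L=H$ relative to the boundary. The solutions of the face relations are exactly the multiples of $U\cdot\emptyset$ by scalar series in those $Q^d$ for which $d$ has trivial boundary. If $X$ is exact, then
$$\Psi=U_1U_2\cdots U_g\cdot\emptyset,$$
and every solution is a scalar multiple of this one.

\item Suppose $X$ is exact, and $L$ has any topology such that $\fl\cdot H_2(L)=0$. Then a positive reduction exists. For any such reduction, $\Psi=U\cdot\emptyset$ in the $U(N)$ skein for every $N\ge1$.
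\end{enumerate}
\end{theorem}
\begin{proof}
Part (1) follows from Theorems \ref{source} and \ref{solution}. The lowest term of $\Phi$ is $\emptyset$, because $U=1+(\text{terms of positive degree})$. Since the $m_i$ have degree zero, each homogeneous term of a vector in $M_g$ again lies in $M_g$. In particular $\emptyset\in M_g$.

For (2), we have $\emptyset\ne0$ by Przytycki's theorem, so (1) applies. By Proposition \ref{handlebody}, the $m_i$ bound disks in $L$, so $L=H$. The same proposition shows that each homogeneous term of a vector in $M_g$ is a multiple of $\emptyset$. Together with Theorem \ref{solution}, this describes all solutions. If $X$ is exact, then $G=H_1(L)$, and a multiple of $\emptyset$ has degree zero. So $M_g=K\cdot\emptyset$, and $\Phi=\emptyset$.

For (3), Proposition \ref{rank}(1) shows that $\Psi$ is nonzero in the $U(1)$ skein. Applying Theorem \ref{solution} there, we get a positive reduction, and see that $\emptyset$ satisfies the disk relations in the $U(1)$ skein. Positivity refers only to the ordered group $G$, so the same reduction serves for every $N$. In the $U(N)$ skein, $U^{-1}\Psi$ satisfies the disk relations by Theorem \ref{solution}, and is concentrated in degree zero by Proposition \ref{rank}(2). Its term of degree zero is $\emptyset$.
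\end{proof}

\begin{corollary}\label{classification}
A handlebody with boundary $\Lambda_\Gamma$ is realized by a Maslov zero Lagrangian filling in $\C^3$ if and only if it is the handlebody $H$ of a reduction of $\Gamma$. In particular, only finitely many handlebodies occur, up to diffeomorphism relative to the boundary.
\end{corollary}
\begin{proof}
There is no obstruction to choosing brane data, since $L$ is spin and $H_3(\C^3)=0$. Now combine Theorem \ref{main}(2) with Proposition \ref{realize}.
\end{proof}

\begin{example}
For the tetrahedron, a reduction has one step, and $F_1$ is a triangle. We recover $\Psi=\E(\ell_2)\cdot\emptyset$ from \cite{unknot}.

For the cube, the first step contributes two dilogarithms and leaves the triangular prism. Deleting an edge of a triangle then contributes one and leaves the tetrahedron. Deleting one of the other edges contributes two, and leaves a graph whose last step removes a bigon. Here we always use the smaller of the two faces offered by Lemma \ref{pigeonhole}. So for every handlebody filling of the cube Legendrian in $\C^3$, the partition function is a product of four skein dilogarithms.
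\end{example}

\begin{remark}\label{open}
Theorem \ref{main}(1) falls short of identifying $\Phi$ in the full skein. The equations alone cannot do so: if $L$ is a connected sum of $H$ with a closed manifold, any link in the closed summand may be added to a solution. One would like to know that this is the only ambiguity, that is, that $L$ is such a connected sum whenever $\emptyset$ is nonzero in its skein. What is missing is a proof that the disk relation on $\emptyset$ forces a curve to bound a disk. The first half of the proof of Proposition \ref{handlebody} gives this when the skein of $L$ with a 1-handle attached is free on the monomials in conjugacy classes. We do not know how to remove that assumption.
\end{remark}

\end{document}
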